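\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,text={15.5cm,22cm}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Dst}{\mathfrak{D}^{\mathrm{st}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bN}{\overline{N}}
\newcommand{\Sig}{\langle\Sigma\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
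\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\mult}{mult}

\title{Stability scattering diagrams and noncommutative crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the non-central incoming walls of the stability scattering diagram of an arbitrary three-dimensional noncommutative crepant resolution. There are finitely many of them, their functions are polynomials, and these polynomials are the factors of polynomials attached to a single degenerating family of modules. When the Euler form has rank two, the walls form a T-polygon, so there are at most eleven. They need not all come from vertices of the quiver. For the quotient of $\C^3$ by the non-abelian group of order $21$ we compute all of them, and find one that the cluster scattering diagram does not have.
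\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background}

A quiver with potential gives rise to two consistent scattering diagrams. The cluster scattering diagram \cite{GHKK} depends only on the quiver and has one incoming wall for each vertex. Bridgeland's stability scattering diagram \cite{Bri} records the Donaldson--Thomas invariants for all stability parameters. For non-degenerate potentials, the two agree when there is a green-to-red sequence \cite{Qin,Mou}. Chen, Mandel and Qin \cite{CMQ} compared them in a family with no such sequence, the once-punctured closed surfaces. They found that only the torus has an extra wall, and that the stability diagram is the one which produces the bracelets basis.

A consistent diagram is determined by its incoming walls, so the general problem is to find the incoming walls of the stability diagram. These count modules that are semistable for their own self-stability parameter. The counts are known as attractor invariants, and all other Donaldson--Thomas invariants can be computed from them \cite{AB}. For an arbitrary potential they are complicated. Already for cyclic quivers with three vertices, the relevant moduli spaces can have arbitrarily large dimension \cite{DM}.

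The main geometric source of infinite-dimensional Jacobian algebras is the class of noncommutative crepant resolutions (NCCRs) of Gorenstein threefold singularities \cite{VdB}. It includes the McKay quivers of all finite subgroups of $\mathrm{SL}_3(\C)$, consistent brane tilings, and the quivers of local del Pezzo surfaces. For the last two families, Beaujard--Manschot--Pioline \cite{BMP} and Mozgovoy--Pioline \cite{MP} predicted that each incoming wall either comes from a vertex or is \emph{central}, meaning that its dimension vector lies in the kernel of the Euler form; see also \cite{Des}. This was proved for local $\mathbb{P}^2$ in \cite{BDLP}, and Xing \cite{Xing} has recently treated quivers for the toric del Pezzo surfaces. Behind the prediction is the expectation that no local Calabi--Yau threefold supports single-centered black holes \cite{BMP}. This suggests two questions about an arbitrary NCCR.

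\begin{quest}\label{q:finite}
Apart from central walls, is the stability scattering diagram generated by a finite amount of data?
\end{quest}

\begin{quest}\label{q:which}
What are the non-central incoming walls? Do they all come from vertices?
\end{quest}

\subsection*{Main Results}

Let $J=\End_R(\bigoplus_{i\in Q_0}M_i)$ be a three-dimensional NCCR, and let $\cA$ be its category of nilpotent modules; see \S\ref{sec:scat}. Write $\chi$ for the Euler form on $N=\Z^{Q_0}$, and put $\delta=(\operatorname{rank}M_i)_i$. The self-stability parameter of $\gamma\in N$ is $\theta_\gamma=\chi(-,\gamma)$. For a rational ray $\rho\subset\R_{\geq0}^{Q_0}$ with primitive generator $\gamma_\rho$, let $f_\rho\in\Q[[y^{\gamma_\rho}]]$ be the function on the incoming wall $\gamma_\rho^\perp$ of the stability scattering diagram $\Dst(J)$. We call $\rho$ an \emph{attractor ray} if $\gamma_\rho$ is not central and $f_\rho\neq1$. We write $\gamma<\delta$ if $\delta-\gamma$ is nonzero with non-negative entries.

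\begin{thm}\label{thm:finite}
Let $J$ be any three-dimensional NCCR.
\begin{enumerate}
\item Suppose that $V\in\cA$ has non-central dimension vector $\gamma$, is $\theta_\gamma$-semistable, and has $\End(V)=\C$. Then $\gamma<\delta$.
\item There are only finitely many attractor rays. For each of them, $\gamma_\rho<\delta$ and $f_\rho$ is a monic polynomial in $y^{\gamma_\rho}$.
\end{enumerate}
Thus $\Dst(J)$ is equivalent to the union of a set of central hyperplanes with the consistent diagram generated by finitely many polynomial walls $(\gamma_\rho^\perp,f_\rho)$.
\end{thm}

This answers Question \ref{q:finite}. No torus action, grading or hypothesis on the singular locus is needed. Part (1) is a statement about modules, so it also bounds the rays that can carry motivic or cohomological attractor invariants. We do not compute the central walls, which have no effect on the other walls.

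Next we find the polynomials $f_\rho$. Let $E$ be a compact divisor in a crepant resolution. In \S\ref{sec:lat} we attach to $E$ a polytope $P_E$, whose support function $h_E$ is positive on all non-central vectors. Fix a non-central $\gamma$, and put $\Pi=\Q\gamma+\Q\delta$ and $\Pi^+=\Q_{>0}\gamma+\Q\delta$. Along a general formal arc transverse to $E$, the generic simple $J$-module has stable limits for the parameters near $\theta_\gamma$ on the two sides of $\Pi^\perp$. These limits are given by lattices $\Lambda_-\subset\Lambda_+$, defined in \S\ref{sec:edge}.

\begin{thm}\label{thm:edge}
For every compact divisor $E$ and every non-central $\gamma\in\Z_{\geq0}^{Q_0}$,
\[
\sum_{u\in\Pi}\Eu\bigl(\Gr_u(\Lambda_+/\Lambda_-)\bigr)\,y^u=\prod_{\rho\subset\Pi^+}f_\rho^{\,h_E(\gamma_\rho)} .
\]
Here $\Gr_u$ is the variety of submodules of dimension vector $u$, and $\Eu$ is the Euler characteristic.
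\end{thm}

Taking logarithms recovers each $f_\rho$ from the left side. So all non-central incoming walls can be read off from degenerations of modules of the single dimension vector $\delta$.

When $\chi$ has rank two, this leads to a classification. A \emph{T-polygon} is a convex lattice polygon with primitive vertices and with $0$ in its interior, such that the lattice length of each edge is a multiple of its lattice distance from $0$. Up to mutation there are ten of them, one for each family of del Pezzo surfaces \cite{KNP}. Embed $\bN=N/\ker\chi$ in a rank two lattice on which $\chi$ is unimodular. Write the image of $\gamma_\rho$ as $k_\rho w_\rho$, with $w_\rho$ primitive and $k_\rho>0$, and put
\[
d_\rho=\deg f_\rho,\qquad n_w=\sum_{\rho:\,w_\rho=w}d_\rho k_\rho^2 ,
\]
where $\rho$ runs over attractor rays.

\begin{thm}\label{thm:T}
Suppose that $\chi$ has rank two. Then a multiple of $P_E$ is a T-polygon, and its edge with outer normal $w$ has length $n_w$ times its distance from $0$. Consequently $\sum_wn_w=12-K^2$, where $K^2$ is the degree of the corresponding del Pezzo surface. In particular, there are at most eleven attractor rays.
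\end{thm}

Finally, the second part of Question \ref{q:which} has a negative answer.

\begin{thm}\label{thm:21}
Let $G=\Z/7\rtimes\Z/3\subset\mathrm{SL}_3(\C)$, and let $J$ be the NCCR given by its McKay quiver. Label the linear characters by $0,1,2$ and the three-dimensional irreducible representations by $p,q$. There are exactly six attractor rays, with functions
\[
1+y_0,\quad1+y_1,\quad1+y_2,\quad1+y_p+y_p^2,\quad1+y_q+y_q^2,\quad1+y_py_q .
\]
\end{thm}

Unlike the extra wall for the punctured torus in \cite{CMQ}, the last wall is not central, so it scatters with the others. It exists because some $M_i$ have rank greater than one; compare Corollary \ref{cor:thin}.

The proofs rest on one observation. On the crepant resolution selected by $\theta_\gamma$, the first Chern class of $\gamma$ is anti-nef, and hence effective. This forces a self-stable module to appear in the degenerations of the generic simple module. The nefness statement is a simple case of the positivity lemma of \cite{BCZ}; see also \cite{CI}. Modifying lattices is Langton's method \cite{Lan}, and the Hall algebra step follows \cite{Nag,Bri}. The polytope $P_E$ is a relative of the Harder--Narasimhan polytopes of \cite{BKT} and of the polygons attached to exceptional collections in \cite{HiP}. The divisibility in Theorem \ref{thm:edge} has the same form as the mutability condition for Laurent polynomials in \cite{CKPT}.

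\section{Scattering Diagrams}\label{sec:scat}

\subsection*{Noncommutative crepant resolutions}

Let $R$ be a finitely generated normal Gorenstein domain of dimension three over $\C$, with a chosen maximal ideal $\fm$. Let $M=\bigoplus_{i\in Q_0}M_i$ be a reflexive $R$-module such that $J=\End_R(M)$ is Cohen--Macaulay over $R$ and has finite global dimension. We assume that the quotient of $J/\fm J$ by its radical is $\bigoplus_i\C e_i$, where $e_i$ is the projection onto $M_i$. This can be arranged by \'etale localization and Morita equivalence. The completion of $J$ at $\fm$ is a completed Jacobian algebra \cite{VdB2}.

Let $\cA$ be the category of finite-dimensional left $J$-modules killed by a power of $\fm$. Its simple objects are the one-dimensional modules $S_i$. We write $[U]\in N$ for the dimension vector, or \emph{class}, of $U$, and $e_i$ also denotes $[S_i]$. Linear forms on $N$ are applied to modules through their classes. We put $\hom=\dim_\C\Hom_J$.

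One has $J\cong\Hom_R(J,R)$ as bimodules \cite{IR}. Hence $\RHom_J(U,J)\cong\RHom_R(U,R)\cong U^*[-3]$ for $U\in\cA$. It follows that, for every $J$-module $Y$,
\begin{equation}\label{eq:CY}
\Ext^j_J(U,Y)^*\cong\Ext^{3-j}_J(Y,U).
\end{equation}
So the Euler form $\chi(U,V)=\sum_j(-1)^j\dim\Ext^j_J(U,V)$ is skew-symmetric.

The vector $\delta$ is indivisible. Indeed, after localizing at $\fm$, the module $M$ has a finite resolution by sums of the modules $Je_i$, and $Je_i$ is generically isomorphic to $M^{\oplus\delta_i}$.

\subsection*{Stability}

We allow stability parameters $\theta\colon N\to\R[\eps]$, where $\eps$ is a positive infinitesimal. For modules of bounded dimension, this is the same as substituting a small positive number for $\eps$. A module $V\in\cA$ is \emph{$\theta$-semistable} if $\theta(V)=0$ and $\theta(U)\leq0$ for all submodules $U$. These modules form an abelian category $\cS(\theta)$ of finite length, closed under extensions, whose simple objects are the \emph{$\theta$-stable} modules.

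For a set $\Sigma$ of $\theta$-stable modules, $\Sig\subset\cS(\theta)$ denotes the subcategory of objects whose stable factors all lie in $\Sigma$.

\subsection*{Stability scattering diagrams}

We use the diagram $\Dst(J)$ of \cite{Bri}, defined with Euler characteristics, in its version for nilpotent modules \cite[\S7]{Nag}, \cite[\S2]{CMQ}. We recall the two facts that we need.

Let $\rho$ be a ray, and let $\theta$ be a parameter whose kernel on $N$ is $\Z\gamma_\rho$. For $m\in\Z_{\geq0}^{Q_0}$, viewed as a linear form on $N$, put $P^m=\bigoplus_i(Je_i)^{m_i}$. A \emph{framed module} is a map $P^m\to V$ with $V\in\cS(\theta)$, whose image lies in no proper subobject of $V$ in $\cS(\theta)$. Let $F(\beta,m)$ be the moduli scheme of framed modules with $[V]=\beta$. By \cite[\S\S10--11]{Bri}, the wall-crossing automorphism at $\theta$ sends $x^m$ to $x^mf_\theta^{\,m(\gamma_\rho)}$, where
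\begin{equation}\label{eq:framed}
f_\theta^{\,m(\gamma_\rho)}=\sum_{n\geq0}\Eu\bigl(F(n\gamma_\rho,m)\bigr)\,y^{n\gamma_\rho}.
\end{equation}
It fixes $y^\beta$ whenever $\chi(\beta,\gamma_\rho)=0$.

Second, suppose that the constant term of $\theta$ is a positive multiple of $\theta_{\gamma_\rho}$. Then $f_\theta$ does not depend on the choice of $\theta$. This is the function $f_\rho$, and a consistent diagram is determined up to equivalence by these functions; see \cite[\S3]{KS}, \cite[Theorem 1.21]{GHKK} and \cite[Theorem 3.7]{MP}. If $\gamma_\rho$ is central, then $y^{\gamma_\rho}$ is central in the Lie algebra of the diagram. The corresponding wall is then a whole hyperplane, and removing it preserves consistency.

\section{Lattices and Polytopes}\label{sec:lat}

\subsection*{Crepant resolutions}

Call $\zeta$ \emph{$\delta$-generic} if $\zeta(\delta)=0$ and $\zeta(\beta)\neq0$ for all $0<\beta<\delta$. Such parameters exist because $\delta$ is indivisible, and they fall into finitely many chambers. We use the following theorem of Van den Bergh \cite[Theorem 6.3.1]{VdB}.

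\begin{thm}
For $\delta$-generic $\zeta$, the main component $X_\zeta$ of the moduli space of $\zeta$-stable $J$-modules of dimension vector $\delta$ is a projective crepant resolution of $\Spec R$. If $\cV=\bigoplus_i\cV_i$ is the universal module, then $\Psi=R\Gamma(\cV\otimes-)$ is an equivalence $D^b(X_\zeta)\to D^b(J)$.
\end{thm}

Let $\Phi=\Psi^{-1}$, and let $Z\subset X_\zeta$ be the reduced fibre over $\fm$. The equivalence identifies $N$ with the Grothendieck group of sheaves supported on $Z$. For $x\in Z$, the module $\cV_x=\Psi(\cO_x)$ has class $\delta$. Since $\chi(U,\cV_x)=\chi(\Phi U,\cO_x)=0$ for $U\in\cA$, the vector $\delta$ is central.

The prime divisors contained in $Z$ are called the \emph{compact divisors}. They do not depend on $\zeta$, because crepant resolutions are isomorphic in codimension one. For $U\in\cA$, let $D_\zeta(U)$ be the alternating sum of the divisorial parts of the support cycles of the sheaves $H^j(\Phi U)$. This defines a linear map from $N$ to the group generated by the compact divisors, with $D_\zeta(\delta)=0$. For an irreducible curve $C\subset Z$, Riemann--Roch gives
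\begin{equation}\label{eq:RR}
\theta_\gamma([\cO_C])=\chi([\cO_C],\gamma)=C\cdot D_\zeta(\gamma).
\end{equation}

\begin{lem}\label{lem:nef}
Suppose that $\cV_x$ is $\theta$-semistable for all $x\in Z$. Then $\theta([\cO_C])\leq0$ for every irreducible curve $C\subset Z$. If equality holds for all $C$, then $\theta=0$.
\end{lem}

\begin{proof}
Fix an ample line bundle $\cO(1)$ and take $n\gg0$. Evaluation at finitely many points embeds the module $\Psi(\cO_C(n))$ in a sum of modules $\cV_x$. Its class is $[\cO_C]$ modulo $\delta$, so $\theta([\cO_C])\leq0$.

Now suppose that $\theta$ vanishes on all curves, and let $E$ be a compact divisor. Then $\theta([\cO_E(n)])$ does not depend on $n$. The same embedding argument shows that it is $\leq0$. By Serre duality on the Gorenstein surface $E$, the complex $\Psi(\cO_E(-n))$ is concentrated in degree two. Its cohomology there is $H^0(E,\cV^\vee\otimes\omega_E(n))^*$, which is a quotient of a sum of modules $\cV_x$. So the value is also $\geq0$. The classes of points, curves and compact divisors generate $N$, so $\theta=0$.
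\end{proof}

\begin{prop}\label{prop:neg}
Let $\gamma\in N$, and let $\zeta$ be $\delta$-generic with constant term $\theta_\gamma$. If $\gamma$ is central, then $D_\zeta(\gamma)=0$. Otherwise $D_\zeta(\gamma)$ is effective with support $Z$, and $\theta_\gamma([\cO_C])<0$ for some curve $C\subset Z$.
\end{prop}

\begin{proof}
Each $\cV_x$ is $\theta_\gamma$-semistable. By Lemma \ref{lem:nef} and \eqref{eq:RR}, the divisor $-D_\zeta(\gamma)$ is nef over $\Spec R$. It is also exceptional. The negativity lemma \cite[Lemma 3.39]{KM} says that $D_\zeta(\gamma)$ is then effective, and is either zero or supported on the whole fibre $Z$. If $\gamma$ is central, the same applies to $-\gamma$, so the divisor is zero. Otherwise $\theta_\gamma\neq0$, and Lemma \ref{lem:nef} provides a curve $C$ with $C\cdot D_\zeta(\gamma)<0$.
\end{proof}

\subsection*{Lattices}

Fix a compact divisor $E$. Let $x\in E$ be a smooth point of $Z$ near which all the resolutions $X_\zeta$ are isomorphic. Put $O=\C[[t]]$ and $K=\C((t))$. An \emph{arc} through $x$ is a map $\Spec O\to X_\zeta$ that meets $E$ transversally at $x$, and whose generic point lies over the locus where $R$ is regular and $M$ is locally free. Fix such an arc and put $M_K=M\otimes_RK$, so that $J\otimes_RK=\End_K(M_K)$.

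A \emph{lattice} is a finitely generated $J$-stable $O$-submodule $\Lambda$ that spans $M_K$. If $\Lambda\subset\Lambda'$, then $\Lambda'/\Lambda$ lies in $\cA$. By additivity we get a relative class $[\Lambda':\Lambda]\in N$ for any two lattices, with $[t^{-1}\Lambda:\Lambda]=\delta$. We call $\Lambda$ \emph{$\theta$-semistable} if $\Lambda/t\Lambda$ is. Pulling back $\cV$ from $X_\zeta$ gives a lattice $\Lambda_\zeta$, unique up to powers of $t$, with $\Lambda_\zeta/t\Lambda_\zeta=\cV_x$.

Let $U\in\cA$. Some element of $\fm$ acts invertibly on $M_K$, so $\Ext^\bullet_J(U,M_K)=0$. Hence $\Ext^j_J(U,M_K/\Lambda)=\Ext^{j+1}_J(U,\Lambda)$. This is a finitely generated torsion $O$-module, and it vanishes for $j\geq3$. We define a linear form on $N$ by
\begin{equation}\label{eq:c}
\begin{aligned}
c_\Lambda(U)&=\sum_j(-1)^j\dim\Ext^j_J(U,M_K/\Lambda)\\
&=\hom(U,M_K/\Lambda)-\dim\Ext^2_J(U,\Lambda)+\hom(\Lambda,U),
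\end{aligned}
\end{equation}
where the second line uses \eqref{eq:CY}.

\begin{lem}\label{lem:lat}
Let $\Lambda$ and $\Lambda'$ be lattices.
\begin{enumerate}
\item We have $c_{\Lambda'}=c_\Lambda+\chi([\Lambda':\Lambda],-)$.
\item We have $c_{\Lambda_\zeta}(\gamma)=\mult_ED_\zeta(\gamma)$.
\item Suppose that $\Lambda$ is $\theta$-semistable. Then $\theta\leq0$ on finite-dimensional submodules of $M_K/\Lambda$, and $\theta\geq0$ on quotients of $\Lambda$ that lie in $\cA$. Moreover $\theta([\Lambda':\Lambda])\leq0$, with equality if and only if $\Lambda'$ is $\theta$-semistable.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), rescale so that $\Lambda\subset\Lambda'$ and use the long exact sequence.

For (2), the complex $\RHom_J(U,\Lambda_\zeta)$ is dual to the restriction of $\Phi U$ to the arc. So $c_{\Lambda_\zeta}(U)$ is the order of vanishing of the determinant of $\Phi U$ along the arc. This is the intersection number of the arc with $D_\zeta(U)$.

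For (3), the modules $t^{-n}\Lambda/\Lambda$ and $\Lambda/t^n\Lambda$ are semistable. The given submodules lie in the former, and the given quotients factor through the latter. Rescaling $\Lambda'$ to contain $\Lambda$ gives the inequality. Thus semistable lattices maximize $\theta([-:\Lambda])$. Conversely, a maximizer $\Lambda'$ is semistable, because every submodule of $t^{-1}\Lambda'/\Lambda'$ comes from a lattice.
\end{proof}

Let $P_E\subset\Hom(N,\R)$ be the convex hull of the finitely many forms $c_{\Lambda_\zeta}$, and let $h_E(\gamma)=\max_{c\in P_E}c(\gamma)$. By Lemma \ref{lem:lat}(2), these do not depend on the arc. Combining Lemma \ref{lem:lat} with Proposition \ref{prop:neg} gives the following.

\begin{cor}\label{cor:h}
Every $c_\Lambda$ lies in $P_E$, and $c_\Lambda(\gamma)=h_E(\gamma)$ if and only if $\Lambda$ is $\theta_\gamma$-semistable. The integer $h_E(\gamma)$ is zero if $\gamma$ is central, and positive otherwise.
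\end{cor}

\section{Finiteness of Incoming Walls}\label{sec:fin}

Fix a non-central $\gamma\in\Z_{\geq0}^{Q_0}$, and let $\Pi$ and $\Pi^+$ be as in the introduction. Choose a linear form $a$ with $a(\gamma)=1$ and $a(\delta)=0$. Choose a real linear form $\eta$ whose kernel on $N_\Q$ is exactly $\Pi$. Put
\[
\theta_\Pi=\theta_\gamma+\eps\eta,\qquad\zeta_\pm=\theta_\Pi\pm\eps^2a,\qquad\cS=\cS(\theta_\Pi).
\]
The parameters $\zeta_\pm$ are $\delta$-generic. We write $\cV^\pm$ for the corresponding universal modules. All objects of $\cS$ have class in $\Pi$, and for $\beta\in\Pi$ we have $\theta_\beta=a(\beta)\theta_\gamma$.

\subsection*{Constant factors}

The first step is that the stable factors of $\cV_x$ cannot all stay fixed as $x$ moves.

\begin{lem}\label{lem:move}
Let $\Sigma$ be a finite set of $\theta$-stable modules.
\begin{enumerate}
\item If $\theta=\theta_\Pi$, then for every compact divisor $E$ and general $x\in E$, neither $\cV_x^+$ nor $\cV_x^-$ lies in $\Sig$.
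\item If $\theta=\theta_\gamma$, then for some compact divisor $E$ and general $x\in E$, the module $\cV^-_x$ does not lie in $\Sig$.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that $E$ contains a curve $C$ with $\theta([\cO_C])\neq0$. For (2), this is Proposition \ref{prop:neg}, since $Z$ is the union of the compact divisors.

For (1), any curve works. Indeed, suppose that $[\cO_C]\in\Pi$. We have $D_{\zeta_\pm}([\cO_C])=0$ and $D_{\zeta_\pm}(\gamma)\neq0$, so $[\cO_C]$ is a multiple of the class of a point. This is impossible, because twisting by an ample line bundle changes the Euler characteristic of $\cO_C$ but not that of a point.

Replace $\theta$ by a rational form that has the same signs on all $0\leq\beta\leq\delta$ and is still nonzero on $[\cO_C]$. By \cite{King}, there is a projective moduli space of $\theta$-semistable $J/\fm J$-modules of class $\delta$, whose points are collections of stable factors. Its ample line bundle pulls back to a line bundle on $C$ whose degree is a nonzero multiple of $\sum_i\theta(e_i)\deg\cV_i|_C=\theta([\cO_C])$. So the map from $E$ to this moduli space is not constant. Only finitely many points of the moduli space have all their factors in $\Sigma$.
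\end{proof}

\begin{lem}\label{lem:key}
Take $\theta$, $E$ and $\Sigma$ as in either case of Lemma \ref{lem:move}, and an arc through a general point of $E$. There are $\theta$-semistable lattices $\Lambda^{\min}\subset\Lambda^{\max}$, with quotient in $\Sig$, that have the following property. For every $\theta$-semistable lattice $\Lambda$ between them, and every $V\in\Sig$ with $[V]\in\Pi^+$,
\begin{equation}\label{eq:key}
\hom(V,\Lambda^{\max}/\Lambda)+\hom(\Lambda/\Lambda^{\min},V)\geq h_E([V])>0 .
\end{equation}
\end{lem}

\begin{proof}
Put $\Lambda_0=\Lambda_{\zeta_-}$. The image of $J\otimes_RO$ in $\End_O(\Lambda_0)$ contains $t^r\End_O(\Lambda_0)$ for some $r$. So a lattice that does not contain $t^{-1}\Lambda_0$ lies in $t^{-r}\Lambda_0$. Likewise, a lattice that does not lie in $t\Lambda_0$ contains $t^r\Lambda_0$.

By Lemma \ref{lem:lat}(3), any map from an object of $\Sig$ to $M_K/\Lambda_0$ has image in $\Sig$. So the submodules of $M_K/\Lambda_0$ that lie in $\Sig$ are closed under sums and under the action of $O$. None of them contains $t^{-1}\Lambda_0/\Lambda_0\cong\cV^-_x$, by Lemma \ref{lem:move}. By the previous paragraph there is therefore a largest one, and it has the form $\Lambda^{\max}/\Lambda_0$. Dually, $\Lambda_0$ has a largest quotient $\Lambda_0/\Lambda^{\min}$ in $\Sig$.

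Both lattices are $\theta$-semistable. Since $\Sig$ is closed under extensions, maximality gives
\[
\Hom_J(V,M_K/\Lambda^{\max})=0=\Hom_J(\Lambda^{\min},V)\qquad\text{for all }V\in\Sig.
\]
So the left side of \eqref{eq:key} equals $\hom(V,M_K/\Lambda)+\hom(\Lambda,V)$, which is at least $c_\Lambda(V)$ by \eqref{eq:c}. Finally, $\Lambda$ is $\theta_\gamma$-semistable, and $\theta_{[V]}$ is a positive multiple of $\theta_\gamma$. Corollary \ref{cor:h} gives $c_\Lambda(V)=h_E([V])>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}(1)]
Apply Lemma \ref{lem:key} with $\theta=\theta_\gamma$, taking $\Sigma$ to be the set of stable factors of $V$. Among the subobjects $U$ of $\Lambda^{\max}/\Lambda^{\min}$ in $\cS(\theta)$ with $\Hom(U,V)=0$, there is a largest one. It is preserved by all endomorphisms, so it equals $\Lambda/\Lambda^{\min}$ for a $\theta$-semistable lattice $\Lambda$. By maximality, every nonzero subobject of $\Lambda^{\max}/\Lambda$ has a nonzero map to $V$.

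By \eqref{eq:key}, there is a nonzero map $\phi\colon V\to\Lambda^{\max}/\Lambda$. After multiplying by a power of $t$, we may assume that $t\phi=0$. The image of $\phi$ has a nonzero map to $V$. The composite is a nonzero endomorphism of $V$, so it is invertible. Thus $\phi$ embeds $V$ in $t^{-1}\Lambda/\Lambda$, and $\gamma\leq\delta$. Since $\delta$ is central, $\gamma\neq\delta$.
\end{proof}

\subsection*{Polynomiality}

On the category $\cS$ consider the two slope functions $\mu_\pm(V)=\pm a(V)/\dim_\C V$. Each of them separates the rays of dimension vectors in $\Pi$. For a ray $\rho\subset\Pi^+$, let $\cS_\rho^\pm\subset\cS$ be the category of $\mu_\pm$-semistable objects with class in $\rho$.

We have $\cS_\rho^\pm=\cS(\theta_\Pi+\eps^2\xi)$, where $\xi=\pm a-\mu_\pm(\gamma_\rho)\dim_\C$. The kernel of this parameter is $\Z\gamma_\rho$, and its constant term is a positive multiple of $\theta_{\gamma_\rho}$. So either category computes $f_\rho$ through \eqref{eq:framed}.

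\begin{prop}\label{prop:fin}
Fix a sign. Each $\cS^\pm_\rho$ has finitely many simple objects, and it is zero unless $\gamma_\rho<\delta$. The series $f_\rho$ is a monic polynomial in $y^{\gamma_\rho}$, and $f_\rho=1$ if and only if $\cS_\rho^\pm=0$.
\end{prop}

\begin{proof}
A simple object of $\cS_\rho^\pm$ satisfies the hypotheses of Theorem \ref{thm:finite}(1). This gives the bound on $\gamma_\rho$.

Fix a compact divisor $E$. Given finitely many objects of $\cS^\pm_\rho$, let $\Sigma$ be the set of their $\theta_\Pi$-stable factors, and apply Lemma \ref{lem:key}. The Harder--Narasimhan filtration of $\Lambda^{\max}/\Lambda^{\min}$ for $\mu_\pm$ is preserved by all endomorphisms, so its terms come from lattices. Let $\Lambda/\Lambda^{\min}$ be the part with slopes greater than that of $\rho$. Let $I_\rho=\Lambda'/\Lambda$ be the next factor if it lies in $\cS_\rho^\pm$, and put $\Lambda'=\Lambda$ otherwise. For each of the given nonzero objects $V$, the inequality \eqref{eq:key} becomes
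\begin{equation}\label{eq:Irho}
\hom(V,I_\rho)\geq h_E([V])>0 .
\end{equation}

Write $[I_\rho]=n\gamma_\rho$. Then $n\chi(\gamma_\rho,-)=c_{\Lambda'}-c_\Lambda$ is a difference of two points of $P_E$. Since $\gamma_\rho$ is not central, $n$ is at most some constant $n_0$ that does not depend on $\Sigma$ or on the arc. By \eqref{eq:Irho}, any finite set of pairwise non-isomorphic simple objects embeds in the corresponding $I_\rho$. So there are at most $n_0$ simple objects.

If $P^m\to V$ is a framed module, then $\Hom(V,I_\rho)\to\Hom(P^m,I_\rho)$ is injective. So $h_E([V])\leq n_0\,m(\gamma_\rho)$, and framed modules have bounded dimension. Any two framed modules are quotients of a third, namely the subobject of their direct sum generated by the two framings. Hence there is a unique largest one, and \eqref{eq:framed} is a monic polynomial.

Taking $m$ to be a coordinate form shows that $f_\rho^{(\gamma_\rho)_i}$ is a monic polynomial for each $i$. These exponents have greatest common divisor one. So $f_\rho$ is a ratio of monic polynomials, some power of which is a polynomial, and hence it is itself a monic polynomial. If $\cS_\rho^\pm\neq0$, then there are nonzero framed modules, so $f_\rho$ has positive degree.
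\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}(2)]
Apply Proposition \ref{prop:fin} with $\gamma=\gamma_\rho$. The last assertion of the theorem follows from the facts recalled in \S\ref{sec:scat}.
\end{proof}

\section{The Wall Functions}\label{sec:edge}

We keep the notation of \S\ref{sec:fin}. Let $\cS_+$ be the category of objects of $\cS$ whose nonzero subobjects all have $a>0$. These are the objects whose Harder--Narasimhan factors for $\mu_-$ lie in the categories $\cS_\rho^-$ with $\rho\subset\Pi^+$.

By Proposition \ref{prop:fin}, the categories $\cS_\rho^\pm$ with $\rho\subset\Pi^+$ have finitely many simple objects altogether. Let $\Sigma$ be the finite set of their $\theta_\Pi$-stable factors. Then $\Sig$ contains $\cS_+$. Using $\mu_+$ in place of $\mu_-$, we see that it also contains every object of $\cS$ whose nonzero quotients all have $a>0$.

Fix any compact divisor $E$, and an arc through a point $x$ that is general in the sense of Lemma \ref{lem:move}(1). Put $\Lambda_-=\Lambda_{\zeta_-}$. Let $\Lambda_+$ be the smallest lattice of the form $t^n\Lambda_{\zeta_+}$ that contains $\Lambda_-$, and put $I=\Lambda_+/\Lambda_-$. Both lattices are $\theta_\Pi$-semistable, so $I\in\cS$.

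\begin{lem}\label{lem:exact}
We have $I\in\cS_+$, and $\hom(V,I)=c_{\Lambda_-}(V)=h_E([V])$ for every $V\in\cS_+$.
\end{lem}

\begin{proof}
Since $\cV^-_x$ is $\zeta_-$-stable, its proper nonzero subobjects in $\cS$ have $a>0$. Similarly, the proper nonzero quotients of $\cV_x^+$ in $\cS$ have $a>0$.

\emph{Step 1: $I\in\cS_+$.} Let $U\neq0$ be a subobject of $I$ in $\cS$. Lemma \ref{lem:lat}(3), applied to $\zeta_-$, gives $a(U)\geq0$. If $a(U)=0$, then $U$ is $\zeta_-$-semistable. The last nonzero module $t^nU$ is a quotient of $U$ and a submodule of the stable module $t^{-1}\Lambda_-/\Lambda_-$, so it is the whole of that module. Then $\Lambda_+\supset t^{-1}\Lambda_-$, contrary to the choice of $\Lambda_+$.

\emph{Step 2: $\Hom(V,M_K/\Lambda_+)=0$ for $V\in\Sig$.} Otherwise there is a nonzero map killed by $t$. Its image is a nonzero subobject $U$ of $\cV_x^+$ with $U\in\Sig$. All nonzero quotients of $\cV_x^+/U$ have $a>0$, so this module also lies in $\Sig$. Hence $\cV_x^+\in\Sig$, which contradicts the choice of $x$.

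\emph{Step 3: $\Hom(\cV_x^-,V)=\Ext^1(\cV_x^-,V)=0$ for $V\in\cS_+$.} Quotients of $\cV_x^-$ in $\cS$ have $a\leq0$, which gives the first equality. Suppose that $0\to V\to V'\to\cV_x^-\to0$ does not split. A nonzero subobject of $V'$ with $a\leq0$ would meet $V$ trivially and map onto $\cV_x^-$, so it would split the sequence. Hence $V'\in\cS_+\subset\Sig$. Then $\cV_x^-\in\Sig$, again a contradiction.

By Step 3 and \eqref{eq:CY}, we have $\Ext^j_J(V,\Lambda_-/t\Lambda_-)=0$ for $j=2,3$. Nakayama's lemma gives $\Ext^j_J(V,\Lambda_-)=0$ for $j=2,3$. So $c_{\Lambda_-}(V)=\hom(V,M_K/\Lambda_-)$, and this equals $\hom(V,I)$ by Step 2. The last equality is Corollary \ref{cor:h}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
We work in the completed motivic Hall algebra of $\cA$, as in \cite[\S10]{Bri}. In a product, the left factor is the submodule. Adjoin symbols $z^m$ for $m\in\Hom(N,\Z)$, with $z^m*u=\mathbb{L}^{m(\beta)}u*z^m$ for $u$ of degree $\beta$. Here $\mathbb{L}$ is the class of the affine line.

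Let $1_\rho$ and $1_+$ be the classes of the stacks of objects of $\cS_\rho^-$ and $\cS_+$. By the Harder--Narasimhan filtration, $1_+$ is the ordered product of the $1_\rho$ with $\rho\subset\Pi^+$. By the construction of $\Dst(J)$, the map $u\mapsto1_\rho^{-1}*u*1_\rho$ preserves the regular subalgebra. Under Euler characteristic integration it becomes the automorphism $x^m\mapsto x^mf_\rho^{\,m(\gamma_\rho)}$. These automorphisms fix $y^\beta$ for all $\beta\in\Pi$.

Put $c=c_{\Lambda_-}$, and consider the stack of pairs $(V,\phi)$ with $V\in\cS_+$ and $\phi\colon V\to I$. By Lemma \ref{lem:exact}, it is a vector bundle of rank $c(V)$ over the stack of objects $V$. So its class is $z^c*1_+*z^{-c}$.

On the other hand, $\cS_+$ contains $I$ and is closed under subobjects and extensions in $\cS$. Passing to the kernel and image of $\phi$ therefore shows that the same class equals $1_+*\mathcal{G}$. Here $\mathcal{G}$ is the class of $\bigsqcup_{u\in\Pi}\Gr_u(I)$, mapping to the stack of modules by the universal submodule. Hence
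\[
1_+^{-1}*z^c*1_+=\mathcal{G}*z^c .
\]
Integrating gives the theorem, since $c(\gamma_\rho)=h_E(\gamma_\rho)$ for $\rho\subset\Pi^+$.
\end{proof}

Comparing the terms of highest degree gives the following.

\begin{cor}\label{cor:deg}
We have $[\Lambda_+:\Lambda_-]=\sum_{\rho\subset\Pi^+}d_\rho\,h_E(\gamma_\rho)\,\gamma_\rho$.
\end{cor}

The formula is easiest to apply when $\delta=(1,\dots,1)$, as for brane tilings.

\begin{cor}\label{cor:thin}
If every $M_i$ has rank one, then each attractor ray is spanned by a vertex $e_k$.
\end{cor}

\begin{proof}
Suppose that $\Pi^+$ contains an attractor ray. Then $I\neq0$. Let $U$ be a simple subobject of $I$ in $\cS$, so that $a(U)>0$. For every $x'\in Z$ we have $\Ext^3(U,\cV^-_{x'})=\Hom(\cV_{x'}^-,U)^*=0$. So $\Phi U$ is locally a generically exact complex of vector bundles in degrees $-2,-1,0$, and only $H^{-1}$ and $H^0$ can be nonzero. By Proposition \ref{prop:neg}, the sheaf $H^0(\Phi U)$ has support $Z$. Hence $U$ embeds in $\cV_{x'}^-$ for every $x'\in Z$.

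If $\dim U>1$, then some element of $e_jJe_i$ with $i\neq j$ acts nontrivially on $U$. It then gives an isomorphism of line bundles $\cV_i^-\to\cV_j^-$ near $Z$. This is impossible, because $\chi(\cV^-_i\otimes\Phi S_i)=1$ and $\chi(\cV^-_j\otimes\Phi S_i)=0$. So $U=S_k$ for some $k$, and $\Pi=\Q e_k+\Q\delta$.

The $\theta_\Pi$-stable factors of $\cV_x^-$ are now $S_k$ and one module of class $\delta-e_k$. The latter is not in $\Sigma$. So all stable factors of $I$ equal $S_k$, and the left side of Theorem \ref{thm:edge} is a polynomial in $y_k$.
\end{proof}

\section{Applications in Rank Two}

Throughout this section $\chi$ has rank two. By Proposition \ref{prop:neg} there is a compact divisor $E$. By Corollary \ref{cor:h}, the polytope $P=P_E$ is a polygon in $\Hom(\bN,\R)$ with $0$ in its interior. We write $h=h_E$.

\subsection{T-polygons}

\begin{prop}\label{prop:edges}
Let $0\neq w\in\bN$. The face of $P$ on which $w$ is maximal is a segment, possibly a point, whose endpoints differ by
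\[
\sum_\rho d_\rho\,h(\gamma_\rho)\,\chi(\gamma_\rho,-).
\]
The sum is over the attractor rays whose image in $\bN_\R$ is $\R_{\geq0}w$.
\end{prop}

\begin{proof}
Choose $w'\in\bN$ such that $a=\chi(-,w')$ is positive on $w$. Choose a real form $\eta_0$ whose kernel on $N$ is $\Z\delta$. Consider the parameters
\[
\zeta_s=\chi(-,w)+\eps(\eta_0+sa),\qquad s\in\R.
\]
They are $\delta$-generic except at finitely many values of $s$. For $s\ll0$ and $s\gg0$, Lemma \ref{lem:lat} shows that $c_{\Lambda_{\zeta_s}}$ maximizes $w$ and, subject to this, minimizes or maximizes $w'$. So these two forms are the endpoints of the face.

At an exceptional value of $s$, we have $\zeta_s(\beta)=0$ for some $0<\beta<\delta$. The form $\eta=\eta_0+sa$ then has kernel exactly $\Pi=\Q\beta+\Q\delta$. Indeed, $a$ embeds $\ker\eta/\Q\delta$ in $\Q$, by the choice of $\eta_0$. In particular $\beta$ is not central, and its image in $\bN$ is proportional to $w$. Choose a non-negative $\gamma\in\Pi\cap N$ with $a(\gamma)>0$. Then $\theta_\gamma$ is a positive multiple of $\chi(-,w)$. So as $s$ passes through this value, $\zeta_s$ moves from the chamber of $\zeta_-$ to that of $\zeta_+$. By Lemma \ref{lem:lat}(1) and Corollary \ref{cor:deg}, the form $c_{\Lambda_{\zeta_s}}$ changes by $\sum_{\rho\subset\Pi^+}d_\rho h(\gamma_\rho)\chi(\gamma_\rho,-)$.

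Every attractor ray over $w$ has $0<\gamma_\rho<\delta$, so it occurs at exactly one exceptional value. Summing over these values proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
Work in the unimodular lattice containing $\bN$ and in its dual. For primitive $w$, the form $\chi(w,-)$ is primitive. Proposition \ref{prop:edges} therefore says that the edge with outer normal $w$ has lattice length $n_wh(w)$, while its lattice distance from $0$ is $h(w)$. This relation is preserved by scaling $P$.

Scale $P$ so that its vertices are integral. If an integer divides one endpoint of an edge, then it divides $h(w)$, hence the edge vector, and hence the other endpoint. So all vertices have the same divisibility. Dividing by it gives a T-polygon.

The cones over the edges define a toric del Pezzo surface with T-singularities. The cone with normal $w$ has Milnor number $n_w-1$. This surface admits a $\Q$-Gorenstein smoothing to a del Pezzo surface of the same degree $K^2\geq1$, and Noether's formula reads $K^2+\sum_wn_w=12$ \cite[Propositions 2.6 and 3.1]{HP}.
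\end{proof}

Theorem \ref{thm:T} gives a way to certify that a list of walls is complete.

\begin{cor}\label{cor:sat}
Let $0\leq n'_w\leq n_w$. Suppose that there is a convex polygon $P'$ with $0$ in its interior and with support function $h'$, whose edge with outer normal $w$ has lattice length $n'_wh'(w)$ for every primitive $w$. Then $n'_w=n_w$ for all $w$.
\end{cor}

\begin{proof}
The mixed area of $P$ and $P'$ is symmetric in its arguments. This gives $\sum_wh'(w)\,n_wh(w)=\sum_wh(w)\,n'_wh'(w)$, and both $h$ and $h'$ are positive.
\end{proof}

\begin{eg}
For local $\mathbb{P}^2$, the three vertices already give the triangle whose toric surface is $\mathbb{P}^2$. So there are no other attractor rays, in agreement with \cite[Theorem 1]{BDLP}.
\end{eg}

\subsection{Proof of Theorem \ref{thm:21}}

The group $G$ is generated by $\operatorname{diag}(\omega,\omega^2,\omega^4)$, where $\omega=e^{2\pi i/7}$, and by the cyclic permutation of the coordinates. The category $\cA$ consists of the $G$-equivariant finite-length modules over $\C[x_1,x_2,x_3]$ supported at the origin. Let $W_0,W_1,W_2$ be the linear characters, let $W_p$ be the space of linear forms, and let $W_q=W_p^*$. Then
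\[
W_p\otimes W_j=W_p,\qquad W_p\otimes W_p=W_p\oplus W_q^{\oplus2},\qquad W_p\otimes W_q=W_0\oplus W_1\oplus W_2\oplus W_p\oplus W_q,
\]
for $j=0,1,2$. So the quiver has arrows $j\to p$ and $q\to j$ for each $j$, two arrows $p\to q$, one arrow $q\to p$, and one loop at each of $p$ and $q$. The dimension of $\Ext^1(S_i,S_{i'})$ is the number of arrows $i\to i'$. Hence
\[
\chi(e_j,e_p)=\chi(e_p,e_q)=\chi(e_q,e_j)=-1,\qquad\chi(e_j,e_{j'})=0.
\]
Thus $\chi$ has rank two and is unimodular on $\bN$. The three vectors $e_j$ have a common image $u$ in $\bN$. If $v$ denotes the image of $e_p$, then the image of $e_q$ is $-u-v$.

We first exhibit six attractor rays. The ray of a vertex $i$ is computed by the modules supported at $i$. For $i=0,1,2$ there is no loop, so the function is $1+y_i$. For $i=p,q$, these are the modules over a quotient of a power series ring in one variable. This quotient has dimension at least two, because of the loop. By \eqref{eq:framed} and Theorem \ref{thm:finite}, the function is $1+y_i+\dots+y_i^d$ with $d\geq2$.

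Next, a nonzero equivariant map $W_p\otimes W_q\to W_p$ defines a graded module $V$ with $W_q$ in degree zero and $W_p$ in degree one. Its class is $\gamma=e_p+e_q$, which has image $-u$ and so is not central. Its only proper nonzero submodule is $S_p$, and $\theta_\gamma(e_p)=\chi(e_p,e_q)=-1$. So $V$ is $\theta_\gamma$-stable, and it remains stable for all perturbations in $\gamma^\perp$. By Proposition \ref{prop:fin}, the vector $\gamma$ spans an attractor ray.

These six rays give the lower bounds
\[
n_u\geq3,\qquad n_v\geq2,\qquad n_{-u-v}\geq2,\qquad n_{-u}\geq1 .
\]
Let $P'$ be the polygon of forms $c$ that take values at most $1$ on $u$, $v$, $-u-v$ and $-u$. In the coordinates $(c(u),c(v))$, its vertices are $(1,1)$, $(-1,1)$, $(-1,0)$ and $(1,-2)$. Its edges with the four listed normals have lattice lengths $3$, $2$, $2$ and $1$, and all are at distance one from $0$.

By Corollary \ref{cor:sat}, the four lower bounds are equalities and all other $n_w$ vanish. So there are no further attractor rays, and $d=2$ at both $p$ and $q$. The function for $\gamma$ is monic of degree one, so it equals $1+y_py_q$. \qed

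\medskip

In this example $\sum_wn_w=8$. So the walls form the T-polygon of a quartic del Pezzo surface, although the McKay quiver has only five vertices.

\end{document}
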